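# The connection problem for the fully noncommutative Painlevé II hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarricone constructed solutions of the fully noncommutative Painlevé II hierarchy from Fredholm determinants and found their behaviour at +∞. We find their behaviour at −∞, for every member of the hierarchy and every matrix size. Along rays with distinct slopes we obtain closed-form connection formulas for almost every complex coupling matrix, including every strict contraction. For Hermitian strict contractions we also obtain the large gap expansion, with its constant, and the connection formula for fixed shifts.

## 1. Introduction and results

Fix $n,r\ge1$ and put $p=2n+1$. Let $C=(c_{jk})$ be a complex $r\times r$ matrix and let $S=\operatorname{diag}(s_1,\dots,s_r)$ be real. Let $H$ be the operator on $L^2(\mathbb R_+,\mathbb C^r)$ with kernel
$$\big(c_{jk}\mathrm{Ai}_p(x+y+s_j+s_k)\big)_{j,k},\qquad \mathrm{Ai}_p(x)=\frac1{2\pi}\int_{\mathbb R}e^{i\lambda^p/p+ix\lambda}\,d\lambda ,$$
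and put $F=\det(I-H^2)$.

Extending the case $n=1$ of Bertola and Cafasso [BC], Tarricone [T, Corollary 1.2] constructed a solution $W$ of
$$(\mathbf D+[W,\cdot]_+)\,\mathcal L_n[\mathbf DW-W^2]=(-1)^{n+1}4^n[S,W]_+ ,\qquad \mathbf D=\textstyle\sum_j\partial_{s_j},$$
where $\mathcal L_n$ are the matrix Lenard operators. It satisfies $\mathbf D^2\log F=-\operatorname{Tr}W^2$, and $W_{jk}\sim-2c_{jk}\mathrm{Ai}_p(s_j+s_k)$ as the $s_j\to+\infty$ with bounded differences. We complete this theorem by describing $W$ and $F$ as the $s_j\to-\infty$.

### Previous results

To my knowledge, the best results at −∞ are the following.

* **$r=1$.** For $-1<C<1$ the connection formula is due to Ablowitz and Segur when $n=1$, and to Huang and Zhang for general $n$. The expansion of $F$ with its constant is due to Bothner and Buckingham when $n=1$, and to Xia, Hao, Xu, Zhang and Zhao in general. See [X] for these results and references.
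* **$n=1$, $r=2$.** Du, Xu and Zhao [DXZ] treat Hermitian $C$ with $\|C\|<1$ when $s_1-s_2$ is of order $|s_1|^{-1/2}$. Their answer involves Painlevé V. They leave $r>2$ open.
* **$n=1$, structured $C$.** Liu, Yao and Zhang [LYZ] treat rays when $\|C\|\le1$, $C$ is a diagonal matrix times a permutation matrix, and $C^2$ is diagonal. They pose the removal of this structural assumption as an open problem.

We solve the problem of [LYZ] for all $\|C\|<1$, and on rays with distinct slopes for almost all complex $C$. We also extend the regime of [DXZ] to all $r$, uniformly up to shifts of order one. All results hold for every $n$.

Throughout, $G$ is the Barnes function and
$$g_\pm(\nu)=\frac{e^{\pi\nu/2}\,\Gamma(1\pm i\nu)}{\sqrt{2\pi}},\qquad \omega(\lambda)=\frac{2n}{p}\lambda^p-\frac\pi4,\qquad \kappa(\lambda)=2n\lambda^{2n-1}.$$

### Rays

Let $\Pi_j$ project onto the first $j$ coordinates, with $\Pi_0=0$. Define
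$$\tau_{jk}=\det(I-\Pi_jC\Pi_kC)=\tau_{kj},\qquad x_{jk}=\big[C(I-\Pi_{k-1}C\Pi_{j-1}C)^{-1}\big]_{jk},\tag{1}$$
$$\nu_{jk}=\frac1{2\pi}\log\frac{\tau_{j-1,k}\,\tau_{j,k-1}}{\tau_{jk}\,\tau_{j-1,k-1}},\qquad \gamma_{jk}=x_{jk}\exp\Big(\pi\sum_{l<k}\nu_{jl}+\pi\sum_{l<j}\nu_{kl}\Big).\tag{2}$$
Call $C$ *admissible* if no $\tau_{jk}$ vanishes and no ratio in (2) lies in $(-\infty,0]$. We use principal logarithms, so $|\operatorname{Im}\nu_{jk}|<\frac12$.

Each ratio is a nonconstant rational function of $C$: it equals $(1-c_{jk}c_{kj})^{-1}$ when all other entries vanish. Hence almost every $C$ is admissible. Every $C$ with $\|C\|<1$ is admissible (Section 3).

For negative $s_j$ put $\lambda_{jk}=(-s_j-s_k)^{1/2n}$, $\omega_{jk}=\omega(\lambda_{jk})$, $\kappa_{jk}=\kappa(\lambda_{jk})$, and
$$\phi_{jk}=\nu_{jk}\log(8n\lambda_{jk}^p)+\psi_{jk}+\psi_{kj},\qquad \psi_{jk}=\sum_{l\ne k}\nu_{jl}\log\Big|\frac{\lambda_{jk}+\lambda_{jl}}{\lambda_{jk}-\lambda_{jl}}\Big|.$$

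**Theorem A.** Fix $a_1>\dots>a_r>0$, and let $s_j=-a_jt^{2n}$ with $t\to+\infty$.

(i) Let $C$ be admissible and let $\max|\operatorname{Im}\nu_{jk}|<\beta<\frac12$. Then $W$ has no poles for large $t$, and
$$W_{jk}=-\frac{2\gamma_{jk}}{\sqrt{\kappa_{jk}}}\Big[g_+(\nu_{jk})e^{i(\omega_{jk}-\phi_{jk})}+g_-(\nu_{jk})e^{-i(\omega_{jk}-\phi_{jk})}\Big]+O\big(t^{-3n-\frac12+3p\beta}\big).$$
If $C=C^*$ and $\|C\|<1$, this holds with $\beta=0$.

(ii) Let $\|C\|<1$, and suppose $|\operatorname{Im}\nu_{jk}|<\beta<\frac14$ on the segment from $0$ to $C$. For Hermitian $C$, any small $\beta>0$ qualifies. With logarithms continued along this segment,
$$\log F=\sum_{j,k=1}^r\Big[-\frac{4n}p\nu_{jk}\lambda_{jk}^p+\nu_{jk}\phi_{jk}+\log\big(G(1+i\nu_{jk})G(1-i\nu_{jk})\big)\Big]+O\big(t^{-p(1-4\beta)}\big).$$

For example, if $r=2$ then
$$\gamma_{22}=\frac{c_{22}-c_{11}\det C}{1-c_{11}^2-c_{12}c_{21}}.$$
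Thus $W_{22}$ can oscillate at leading order even when $c_{22}=0$. This does not happen in the class of [LYZ].

### Fixed shifts

This is the regime of [T]. Let $\Delta=\operatorname{diag}(\delta_1,\dots,\delta_r)$ be real, and let $u=e^{2\pi\nu}$ with $\nu=\nu^*$. Write the block Cholesky factorization
$$u=U^*e^{2\pi\mu}U,\qquad \mu=\mu^*,\quad[\mu,\Delta]=0,\quad (U-I)_{ab}=0\ \text{ unless }\delta_a>\delta_b .\tag{3}$$
We show in Section 6 that there is a unique bounded holomorphic $\Phi$ on $\mathbb C\setminus(-\infty,0]$ with
$$\Phi_+=\Phi_-\,e^{i\xi\Delta}ue^{-i\xi\Delta}\quad(\xi<0),\qquad \Phi(\xi)\xi^{i\mu}\to I\quad(\xi\to+\infty).\tag{4}$$
We also show that $Q(\Delta,u)=\lim_{\xi\downarrow0}\Phi(\xi)\xi^{i\nu}$ exists and is unitary. It is the connection matrix of the linear system (16), of the type studied by Boalch [B].

**Theorem B.** Let $C=C^*$ and $\|C\|<1$. Let $S=-\frac12t^{2n}I+\Delta$, with $\Delta$ fixed and $t\to+\infty$. Take $u=(I-C^2)^{-1}$, and set
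$$Q_\pm=Q(\pm\Delta,u^{\pm1}),\qquad \Lambda=(2t)^{i\mu}e^{it\Delta},\qquad X=e^{-i\omega(t)}\Lambda\, Q_+\,\kappa(t)^{i\nu}g_-(\nu)\,C\,Q_-^*\,\Lambda .$$
Then
$$W=-\frac2{\sqrt{\kappa(t)}}(X+X^*)+O(t^{-n-1/2}),$$
$$\log F=-\frac{4n}pt^p\operatorname{Tr}\nu+4t\operatorname{Tr}(\Delta\mu)+\big[(2n-1)\operatorname{Tr}\nu^2+2\operatorname{Tr}\mu^2\big]\log t+c_0+O(t^{-1}),$$
where $c_0$ is independent of $t$.

Both theorems rest on Theorem C in Section 3, which also allows repeated slopes and is uniform in bounded shifts.

We do not treat non-admissible matrices, such as those giving Hastings–McLeod behaviour; [LYZ] covers that behaviour within its structured class. We do not evaluate $c_0$ in closed form.

The method is the steepest descent of Deift and Zhou [DZ]. We order the phases by their derivatives and refactor the jump matrix whenever two of them cross. A related picture of independent crossings appears in Sinitsyn's WKB study of a different, vector Painlevé II system [S].

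## 2. The Riemann–Hilbert problem

Let $\sigma_1,\sigma_3$ be the block Pauli matrices. Put
$$\Theta=\operatorname{diag}(\vartheta,-\vartheta),\qquad \vartheta=\frac{\lambda^p}{2p}I+\lambda S,\qquad A^\Theta=e^{i\Theta}Ae^{-i\Theta}.$$
We write $\langle A\rangle$ for the coefficient of $\lambda^{-1}$ in the expansion of $A$ at infinity.

Let $\Sigma$ run in the upper half-plane from $\infty e^{i(\pi-\pi/2p)}$ to $\infty e^{i\pi/2p}$. Let $\Xi=I+O(1/\lambda)$ be holomorphic off $\Sigma\cup(-\Sigma)$, with
$$\Xi_+=\Xi_-\begin{pmatrix}I&-C\\0&I\end{pmatrix}^{\Theta}\ \text{ on }\Sigma,\qquad \Xi_+=\Xi_-\begin{pmatrix}I&0\\-C&I\end{pmatrix}^{\Theta}\ \text{ on }-\Sigma .$$
We use the following facts from [BC] and [T, Sections 2 and 4]. The solution exists exactly when $F\ne0$. It is unique, has a full expansion in $1/\lambda$, and satisfies $\Xi(-\lambda)=\sigma_1\Xi(\lambda)\sigma_1$. Moreover
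$$W=-2i\langle\Xi\rangle_{12},\qquad \mathbf D\log F=-i\operatorname{Tr}(\sigma_3\langle\Xi\rangle),\tag{5}$$
where $12$ denotes the upper right block. The Airy transform is unitary, so $\|H\|\le\|C\|$. Hence $F\neq0$ when $\|C\|<1$.

We may move the contours to the lines $\operatorname{Im}\lambda=\pm\rho$, for any $\rho>0$. This does not change the expansion at infinity, because the off-diagonal jump entries decay faster than any power in the swept regions. Continuing $\Xi$ from $|\operatorname{Im}\lambda|>\rho$ up to the real axis gives a function $Y$ with
$$Y_+=Y_-V^\Theta\ \text{ on }\mathbb R,\qquad V=\begin{pmatrix}I&0\\C&I\end{pmatrix}\begin{pmatrix}I&-C\\0&I\end{pmatrix}.$$

The first identity below is of the kind developed by Its, Lisovyy and Prokhorov [ILP].

**Lemma 1.** Let $\|C\|<1$, and let $d$ be the differential in $C$. Then
$$d\log F=-i\big\langle\operatorname{Tr}(\Theta'\,\Xi^{-1}d\Xi)\big\rangle .\tag{6}$$
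Also, for $1\le a\le r$, the derivative $\partial_{s_a}\log F$ is $-2i$ times the $a$-th diagonal entry of $\langle\Xi\rangle$.

*Proof.* The function $\Psi=\Xi e^{i\Theta}$ has constant jumps. So $\mathcal A=\Psi'\Psi^{-1}$ and $\mathcal B=\partial_{s_a}\Psi\,\Psi^{-1}$ are polynomials in $\lambda$, and $\mathcal B'=i\partial_{s_a}\Theta'$. Put $\mathcal X=d\Xi\,\Xi^{-1}$. Since $\Xi'\Xi^{-1}\mathcal X=O(\lambda^{-3})$, the right side of (6) equals $-\Omega$, where $\Omega=\langle\operatorname{Tr}\mathcal A\mathcal X\rangle$.

We have $\partial_{s_a}\mathcal A=\mathcal B'+[\mathcal B,\mathcal A]$ and $\partial_{s_a}\mathcal X=d\mathcal B+[\mathcal B,\mathcal X]$. With the symmetry of $\Xi$, this gives
$$\partial_{s_a}\Omega=\big\langle\operatorname{Tr}(\mathcal B'\mathcal X+\mathcal A\,d\mathcal B)\big\rangle=2i\,d\langle\Xi\rangle_{aa}.\tag{7}$$
By (5), $\mathbf D(\Omega+d\log F)=0$.

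Now replace $S$ by $S+\alpha I$ and let $\alpha\to+\infty$. The jumps on $\operatorname{Im}\lambda=\pm1$ are $I+O(e^{-2\alpha-c|\lambda|^{2n}})$, uniformly in $\|C\|<1$. Small-norm estimates and Cauchy's inequality in $C$ give $\Omega\to0$. Also $d\log F\to0$, since $H\to0$ in Hilbert–Schmidt norm. This proves (6). Integrating (7) from $C=0$ proves the last claim. ∎

## 3. Level crossings and the general theorem

Split the coordinates into $q$ consecutive blocks. Fix $a_1>\dots>a_q>0$ and let
$$S=\bigoplus_{j=1}^q(-a_jt^{2n}I+\Delta_j),\qquad \Delta=\bigoplus_j\Delta_j,\qquad \lambda_{jk}=t(a_j+a_k)^{1/2n},$$
with $\Delta$ real and diagonal. Indices now refer to blocks, and $\Pi_j$ projects onto the first $j$ blocks. Keep the definitions (1), $\omega_{jk}=\omega(\lambda_{jk})$ and $\kappa_{jk}=\kappa(\lambda_{jk})$. Put
$$u_{jk}=\big[(I-\Pi_jC\Pi_kC\Pi_j)^{-1}\big]_{jj},\qquad y_{jk}=u_{j,k-1}\,x_{jk}\,u_{k,j-1},$$
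$$\nu_{jk}=\tfrac1{2\pi}\log(u_{j,k-1}^{-1}u_{jk}),\qquad \tilde\nu_{jk}=\tfrac1{2\pi}\log(u_{jk}u_{j,k-1}^{-1}).$$
For $q=r$, Cramer's rule gives $u_{jk}=\tau_{j-1,k}/\tau_{jk}$, so this agrees with (2).

We assume one of the following.

* **(G)** $q=r$, $\Delta=0$, and $C$ is admissible.
* **(R)** $\Delta=0$ and $\|C\|<1$.
* **(H)** $C=C^*$, $\|C\|<1$, and $\Delta$ ranges over a bounded set.

If $\|C\|<1$, then $\tau_{jk}\ne0$ and $u_{jk}+u_{jk}^*\ge I$. Hence $u_{jk}+\alpha u_{j,k-1}$ is invertible for all $\alpha\ge0$, and the principal logarithms exist.

In cases (G) and (R), fix $\beta<\frac12$ strictly larger than $|\operatorname{Im}z|$ for every eigenvalue $z$ of every $\nu_{jk}$. In case (H) the $u_{jk}$ are positive definite, so $\nu_{jk}$ and $\tilde\nu_{jk}$ are diagonalizable with real spectrum. There we put $\beta=0$.

### 3.1 Factorizations of $V$

Call the $2q$ blocks of $\mathbb C^r\oplus\mathbb C^r$ *levels*, labelled $1,\dots,q,1',\dots,q'$. At a real point $\lambda$, give level $j$ the slope $\lambda^{2n}/2-a_jt^{2n}$ and level $j'$ the opposite slope. Order the levels by decreasing slope.

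The unprimed levels always come in the order $q,\dots,1$, and the primed ones in the order $1',\dots,q'$. Level $k'$ precedes level $j$ exactly when $|\lambda|<\lambda_{jk}$. At $|\lambda|=\lambda_{jk}$ we merge them into one group $\{j,k'\}$. Groups merged at the same point are disjoint.

Every initial segment of the order has the form $\{j+1,\dots,q\}\cup\{1',\dots,k'\}$. Taking a Schur complement shows that the corresponding principal minor of $V$ is $\tau_{jk}\neq0$. So there is a unique factorization
$$V=LBU,\tag{8}$$
with $B$ block diagonal and $L,U$ block lower and upper unitriangular for this order.

**Lemma 2.** If $|\lambda|<\lambda_{jl}$ for $l\le k$ and $|\lambda|>\lambda_{jl}$ for $l>k$, then the blocks of $B$ on levels $j$ and $j'$ are $u_{jk}$ and $u_{jk}^{-1}$. On a merged group $\{j,k'\}$ the block is
$$\begin{pmatrix}I&0\\x_{kj}&I\end{pmatrix}B_0\begin{pmatrix}I&-x_{jk}\\0&I\end{pmatrix},\qquad B_0=\operatorname{diag}(u_{j,k-1},\,u_{k,j-1}^{-1}).\tag{9}$$

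*Proof.* Given a vector $\xi_g$ in a group $g$, let $\xi=U^{-1}\xi_g$. Then $\xi$ has $g$-component $\xi_g$ and vanishes on later groups. Also $V\xi$ vanishes on earlier groups and has $g$-component $B_g\xi_g$. We can always write
$$\xi=(v+Cw,\ w),\qquad V\xi=(v,\ w+Cv).$$

For $g=\{j\}$ the vanishing conditions say
$$v=\Pi_jv,\qquad w=-\Pi_kCv,\qquad \Pi_{j-1}(v+Cw)=0.$$
Thus $(I-\Pi_jC\Pi_kC\Pi_j)v=\xi_j$, so $v_j=u_{jk}\xi_j$. For $g=\{j'\}$ the roles of $v$ and $w$ are exchanged, which gives $\xi_{j'}=u_{jk}(V\xi)_{j'}$.

For $g=\{j,k'\}$, refine the order by putting $j$ first. The pivots of $B_g$ are then the entries of $B_0$. The vanishing conditions for $g$ are
$$v=v_j-\Pi_{j-1}Cw,\qquad w=w_k-\Pi_{k-1}Cv.$$
If $v_j=0$, they give $\xi_j=(Cw)_j=x_{jk}w_k$. If $w_k=0$, they give $(V\xi)_{k'}=(Cv)_k=x_{kj}v_j$. These two relations identify the triangular factors in (9). ∎

Write $x=x_{jk}$ and $y=y_{kj}$, and define
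$$\mathsf L_{\rm r}=\begin{pmatrix}I&0\\y&I\end{pmatrix},\quad \mathsf U_{\rm r}=\begin{pmatrix}I&-x\\0&I\end{pmatrix},\quad \mathsf L_\ell=\begin{pmatrix}I&-x(I-yx)^{-1}\\0&I\end{pmatrix},\quad \mathsf U_\ell=\begin{pmatrix}I&0\\(I-yx)^{-1}y&I\end{pmatrix}.$$
Then (9) equals
$$B_0\mathsf L_{\rm r}\mathsf U_{\rm r}=B_0\,\mathsf L_\ell\operatorname{diag}\big((I-xy)^{-1},\,I-yx\big)\,\mathsf U_\ell .$$
By Lemma 2, the pivots with $k'$ placed first are $u_{jk}$ and $u_{kj}^{-1}$. Therefore
$$I-xy=e^{-2\pi\nu_{jk}},\qquad I-yx=e^{-2\pi\tilde\nu_{kj}}.$$

Let $V=L_*B_*U_*$ be (8) at a crossing point $\lambda_*>0$. By uniqueness, the factors just to its right ($\bullet={\rm r}$) and left ($\bullet=\ell$) are
$$U=\mathsf U_\bullet U_*,\qquad L=L_*\,B_0\mathsf L_\bullet B_0^{-1}.\tag{10}$$
Here the extra factors act on each merged group, and as the identity on the other levels.

### 3.2 The outer problem

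Let $w_j(\lambda)=e^{i\lambda\Delta_j}u_{jk}e^{-i\lambda\Delta_j}$, where $k=\#\{l:\lambda_{jl}>|\lambda|\}$. Thus $w_j=I$ for large $|\lambda|$.

**Lemma 3.** There is a unique $N_j$ with $N_j-I$ in the Hardy spaces $H^2(\mathbb C_\pm)$ and $N_{j,+}=N_{j,-}w_j$ on $\mathbb R$. Also $N_j^{-1}-I\in H^2(\mathbb C_\pm)$. In case (H), $N_j^{\pm1}$ are bounded by a constant depending only on $C$. The functions
$$N_j(\lambda)e^{i\lambda\Delta_j}(\lambda-\lambda_{jk})^{i\nu_{jk}},\qquad N_j(-\lambda)e^{-i\lambda\Delta_j}(\lambda-\lambda_{jk})^{-i\tilde\nu_{jk}}\qquad(\operatorname{Im}\lambda>0)\tag{11}$$
continue holomorphically and invertibly to $\lambda=\lambda_{jk}$.

*Proof.* In case (G) take
$$N_j=\prod_k\Big(\frac{\lambda-\lambda_{jk}}{\lambda+\lambda_{jk}}\Big)^{-i\nu_{jk}}.\tag{12}$$
Otherwise $w_j+w_j^*\ge I$. Let $P_-$ be the orthogonal projection onto $H^2(\mathbb C_-)$. The equation for $f=N_{j,-}-I$ is $P_-(fw_j)=-P_-(w_j-I)$, which is solvable by the Lax–Milgram lemma. In the same way we solve $w_j\check N_+=\check N_-$. The product $N_j\check N$ has no jump and lies in $I+H^1+H^2$, so it equals $I$. The same gluing argument proves uniqueness in all cases.

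In case (H), uniqueness gives $N_j(\bar\lambda)^*=N_j(\lambda)^{-1}$. Hence $N_{j,+}^*N_{j,+}=w_j$. This bounds the boundary values of $N_j^{\pm1}$, and the Poisson formula bounds them everywhere.

Extend (11) to the lower half-plane by inserting $u_{j,k-1}$, respectively $u_{j,k-1}^{-1}$, just before the power. The jumps cancel, so the result is holomorphic in a punctured disc. It and its inverse are $O(|\operatorname{Im}\lambda|^{-1/2}|\lambda-\lambda_{jk}|^{-\beta})$. Their $L^1$ norms on a circle of radius $\eta$ are therefore $O(\eta^{1/2-\beta})$. So all negative Laurent coefficients vanish. ∎

Let $E_{jk}$ and $\tilde E_{jk}$ be the values at $\lambda_{jk}$ of the two functions in (11).

**Theorem C.** Under (G), (R) or (H), we have $F\neq0$ for large $t$, and the blocks of $W$ satisfy
$$W_{jk}=-\frac2{\sqrt{\kappa_{jk}}}\Big[e^{-i\omega_{jk}}E_{jk}\,\kappa_{jk}^{i\nu_{jk}}g_-(\nu_{jk})\,x_{jk}\,\tilde E_{kj}^{-1}+e^{i\omega_{jk}}\tilde E_{jk}\,y_{jk}\,g_+(\nu_{kj})\kappa_{jk}^{-i\nu_{kj}}E_{kj}^{-1}\Big]+\mathrm{Err}.$$
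In cases (G) and (R), $\mathrm{Err}=O(t^{-3n-1/2+3p\beta})$. In case (H), $\mathrm{Err}=O\big((t^{-1}+\|\Delta\|)^2\,t^{3/2-3n}\big)$, uniformly in $\Delta$.

## 4. Proof of Theorem C

### 4.1 The local model

This is the classical parabolic cylinder model (see [DZ]), with rectangular matrix coefficients.

**Lemma 4.** Let $x,y$ be matrices such that $I-xy$ has no eigenvalue in $(-\infty,0]$. Put
$$\nu=-\tfrac1{2\pi}\log(I-xy),\qquad \tilde\nu=-\tfrac1{2\pi}\log(I-yx),\qquad \hat\nu=\operatorname{diag}(\nu,-\tilde\nu).$$
There are entire invertible functions $\Psi^\pm(\zeta)$ with $\Psi^+=\Psi^-\mathsf L_{\rm r}\mathsf U_{\rm r}$ and the following property. Consider

* $\Psi^+\mathsf U_{\rm r}^{-1}$, $\Psi^+$, $\Psi^+\mathsf U_\ell^{-1}$ for $\arg\zeta$ in $[0,\frac\pi3]$, $[\frac\pi6,\frac{5\pi}6]$, $[\frac{2\pi}3,\pi]$ respectively;
* $\Psi^-\mathsf L_{\rm r}$, $\Psi^-$, $\Psi^-\mathsf L_\ell$ in the conjugate sectors.

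All six have the same expansion
$$\Big(I+\sum_{l\ge1}m_l\zeta^{-l}\Big)\zeta^{-i\hat\nu}e^{i\zeta^2\sigma_3/4},\qquad m_1=\begin{pmatrix}0&e^{-i\pi/4}g_-(\nu)x\\e^{i\pi/4}y\,g_+(\nu)&0\end{pmatrix},$$
and $\sigma_3m_l\sigma_3=(-1)^lm_l$. For scalar $x,y$ we have $m_1^2=\nu I$ and $m_2=\frac\nu2I+\frac{i\nu^2}2\sigma_3$.

*Proof.* First let $x,y$ be scalars. The reflection formula for $\Gamma$ gives $xy\,g_+g_-=\nu$. Define the columns
$$\mathbf a=e^{\pi\nu/4}\binom{D_{-i\nu}(e^{-i\pi/4}\zeta)}{y\,g_+D_{-i\nu-1}(e^{-i\pi/4}\zeta)},\qquad \mathbf b=e^{\pi\nu/4}\binom{x\,g_-D_{i\nu-1}(e^{i\pi/4}\zeta)}{D_{i\nu}(e^{i\pi/4}\zeta)},$$
and put $\mathbf a^\sharp(\zeta)=e^{-\pi\nu}\sigma_3\mathbf a(-\zeta)$ and $\mathbf b^\sharp(\zeta)=-e^{-\pi\nu}\sigma_3\mathbf b(-\zeta)$. The standard identities
$$D_a(z)=e^{\pm i\pi a}D_a(-z)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{\pm i\pi(a+1)/2}D_{-a-1}(\mp iz)$$
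give $\mathbf a^\sharp=\mathbf a-y\mathbf b$ and $\mathbf b^\sharp=\mathbf b-x\mathbf a$.

Set $\Psi^+=(\mathbf a,\mathbf b^\sharp)$ and $\Psi^-=(\mathbf a^\sharp,\mathbf b)$. Then
$$\Psi^+\mathsf U_{\rm r}^{-1}=\Psi^-\mathsf L_{\rm r}=(\mathbf a,\mathbf b),\qquad \Psi^+\mathsf U_\ell^{-1}=(e^{2\pi\nu}\mathbf a^\sharp,\mathbf b^\sharp),\qquad \Psi^-\mathsf L_\ell=(\mathbf a^\sharp,e^{2\pi\nu}\mathbf b^\sharp).$$
The expansions follow from
$$D_a(z)\sim z^ae^{-z^2/4}\Big(1-\frac{a(a-1)}{2z^2}+\cdots\Big),\qquad|\arg z|<\tfrac{3\pi}4,$$
which is a series in $z^{-2}$, locally uniform in $a$. Liouville's theorem gives $\det\Psi^\pm=1$.

All these matrices and their inverses have the form
$$\begin{pmatrix}f_{11}(xy)&f_{12}(xy)\,x\\y\,f_{21}(xy)&f_{22}(yx)\end{pmatrix},$$
with $f_{ab}$ holomorphic off $[1,\infty)$. Such expressions multiply by the same rules for matrices as for scalars, because $f(xy)x=xf(yx)$. So the identities persist for matrix $x,y$. The expansions persist by the Cauchy integral formula of the functional calculus. ∎

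### 4.2 An approximate solution

Fix a small $\eta_0>0$, and put
$$\rho=\frac{\eta_0t}{1+t\|\Delta\|},\qquad Z=\rho\,t^{n-1/2},\qquad \varepsilon=Z^{2\beta-1}.$$
Then $Z\ge ct^{1/2}$, and $e^{\pm i\lambda\Delta}$ is bounded in the strip $|\operatorname{Im}\lambda|\le\rho$. Around each distinct point $\pm\lambda_{jk}$ take the square of half-side $\rho$. For small $\eta_0$ these squares are disjoint.

Let $N$ be block diagonal, equal to $N_j(\lambda)$ on level $j$ and to $N_j(-\lambda)$ on level $j'$. By Lemma 2, $N_+=N_-B^\Theta$.

In the square around $\lambda_*>0$, define $\zeta$ by
$$\frac{\lambda^p}p-\lambda_*^{2n}\lambda=\theta_*+\frac{\zeta^2}2,\qquad \theta_*=-\frac{2n}p\lambda_*^p,\qquad \zeta=\sqrt{\kappa(\lambda_*)}\,(\lambda-\lambda_*)(1+O(\eta_0)).$$
This map is conformal and is real on $\mathbb R$. It sends the sides of the square into the corresponding sectors of Lemma 4, with $|\zeta|\asymp Z$.

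On a group $\{j,k'\}$ merged at $\lambda_*$, apply Lemma 4 with $x=x_{jk}$ and $y=y_{kj}$. Put
$$h_+=\operatorname{diag}(e^{i\lambda\Delta_j},e^{-i\lambda\Delta_k})\,e^{i\theta_*\sigma_3/2},\qquad h_-=h_+B_0 .$$
For $\pm\operatorname{Im}\lambda>0$ define
$$\mathcal E=Nh_\pm\zeta^{i\hat\nu},\qquad P=\mathcal E\,\Psi^\pm(\zeta)\,e^{-i\zeta^2\sigma_3/4}h_\pm^{-1}.$$
On unmerged levels put $P=N$.

By Lemma 3, $\mathcal E$ is holomorphic and invertible in the square. On the merged group, $e^{i\Theta}$ is a scalar multiple of $h_+e^{i\zeta^2\sigma_3/4}$. Hence $P_+=P_-B_*^\Theta$.

Define $Y^a$ as follows.

* For $|\operatorname{Im}\lambda|>\rho$, put $Y^a=N$.
* In the strip outside the squares, put $Y^a=NU^\Theta$ above $\mathbb R$ and $Y^a=N(L^{-1})^\Theta$ below, using (8) at $\operatorname{Re}\lambda$.
* In the square around $\lambda_*>0$, put $Y^a=PU_*^\Theta$ above $\mathbb R$ and $Y^a=P(L_*^{-1})^\Theta$ below.
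* In the remaining squares, put $Y^a(\lambda)=\sigma_1Y^a(-\lambda)\sigma_1$.

The last symmetry holds everywhere, because $\sigma_1V\sigma_1=V^{-1}$ and uniqueness in (8) give $L^{-1}=\sigma_1U\sigma_1$. By construction, $Y^a_+=Y^a_-V^\Theta$ on $\mathbb R$ exactly.

### 4.3 The error

On the sides of the squares and on the rest of the lines $\operatorname{Im}\lambda=\pm\rho$, let $J=Y^a_{\rm in}(Y^a_{\rm out})^{-1}$. Here "in" refers to the square, or else to the strip. We seek $R\to I$ with $R_{\rm out}=R_{\rm in}J$.

The functions $N^{\pm1}$ are uniformly bounded on this contour. In case (H) this is Lemma 3. In the other cases $N(tz)$ is independent of $t$, and it continues analytically across the real axis away from the centres of the squares. It follows that $\mathcal E^{\pm1}=O(Z^\beta)$ on the sides of the squares.

*Horizontal lines.* Let $\lambda=\xi+i\rho$ and $m=\max(|\xi|,t)$. Then
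$$\operatorname{Im}\big(\lambda^p/p-\lambda_{jk}^{2n}\lambda\big)=\rho(\xi^{2n}-\lambda_{jk}^{2n})+O(\rho^3m^{2n-2}).$$
If $\big||\xi|-\lambda_{jk}\big|\ge\rho$, the first term has modulus at least $c\rho^2m^{2n-1}$, and it dominates for small $\eta_0$. For two unprimed or two primed levels, the corresponding imaginary part has modulus at least $c\rho t^{2n}$. Entries of $U$ between such levels occur only for $|\xi|\le\lambda_{11}$.

Our ordering makes all these signs favourable for $U^\Theta$, and likewise for $L^\Theta$ on the lower line. Hence, outside the squares,
$$J=I+O\big(e^{-c\rho^2m^{2n-1}}\big).$$
The same bound holds for $U_*^\Theta$ on the top of its square and for $L_*^\Theta$ on the bottom, since these factors are the identity within each merged group.

*Sides of the squares.* On the upper vertical sides, (10) gives
$$J=P(\mathsf U_\bullet^{-1})^\Theta N^{-1}=\mathcal E\big[\Psi^+\mathsf U_\bullet^{-1}e^{-i\zeta^2\sigma_3/4}\zeta^{i\hat\nu}\big]\mathcal E^{-1}$$
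on each merged group, and $J=I$ on the other levels. On the lower vertical sides the same formula holds with $\Psi^-\mathsf L_\bullet$. On the top and bottom it holds with $\Psi^\pm$, up to an exponentially small error. By Lemma 4,
$$J=I+J_1+J_2+J_3+O(\varepsilon^4),\qquad J_l=\bigoplus_{\text{merged groups}}\mathcal Em_l\mathcal E^{-1}\zeta^{-l}=O(\varepsilon^l).\tag{13}$$
The squares around negative points follow by symmetry.

*Solving for $R$.* In the variable $\lambda/\rho$ the contour consists of two lines and boundedly many segments. Its Cauchy operators are therefore uniformly bounded on $L^2$, and a Neumann series gives $R$ for large $t$. The product $RY^a$ jumps only on $\mathbb R$. Reversing the passage from $\Xi$ to $Y$ produces the solution $\Xi$. So $F\ne0$, and $\Xi=RN$ for $|\operatorname{Im}\lambda|>\rho$.

The Neumann series gives $R=I+R^{(1)}+R^{(2)}+R^{(3)}+R^{\rm rem}$. Here $R^{(0)}=I$, and each $R^{(l)}$ vanishes at infinity and jumps only on the squares, where
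$$R^{(l)}_{\rm out}-R^{(l)}_{\rm in}=\sum_{i=1}^lR^{(l-i)}_{\rm in}J_i .\tag{14}$$
We have $\langle R^{(l)}\rangle=O(\rho\varepsilon^l)$ and $\langle R^{\rm rem}\rangle=O(\rho\varepsilon^4)$. If $\Delta=0$, the coefficients of $\lambda^{-i}$ are likewise $O(t^i\varepsilon^l)$ and $O(t^i\varepsilon^4)$. Induction in (14) gives $\sigma_3R^{(l)}\sigma_3=(-1)^lR^{(l)}$.

So neither $N$ nor $R^{(2)}$ contributes to $W$, and
$$W=-2i\langle R^{(1)}\rangle_{12}+O(\rho\varepsilon^3).$$
This error is the one stated in Theorem C.

By (14), $\langle R^{(1)}\rangle$ is the sum of the residues of $J_1$. On the group $\{j,k'\}$,
$$\mathcal E(\lambda_{jk})=\operatorname{diag}(E_{jk},\tilde E_{kj})\,e^{i\theta_*\sigma_3/2}\,\kappa_{jk}^{i\hat\nu/2}.$$
Write $\omega,\kappa,\nu$ for $\omega_{jk},\kappa_{jk},\nu_{jk}$. Using $\nu x=x\tilde\nu$ and $y\nu=\tilde\nu y$, the residue on this group is
$$\frac1{\sqrt{\kappa}}\begin{pmatrix}0&-ie^{-i\omega}E_{jk}\kappa^{i\nu}g_-(\nu)x_{jk}\tilde E_{kj}^{-1}\\ ie^{i\omega}\tilde E_{kj}y_{kj}g_+(\nu)\kappa^{-i\nu}E_{jk}^{-1}&0\end{pmatrix}.\tag{15}$$
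By symmetry, a residue $\mathcal R$ at $\lambda_*$ is accompanied by $-\sigma_1\mathcal R\sigma_1$ at $-\lambda_*$. So the $(j,k')$ block of $\langle R^{(1)}\rangle$ is the upper right entry of (15), minus its lower left entry with $j$ and $k$ exchanged. Multiplying by $-2i$ proves Theorem C. ∎

## 5. Proof of Theorem A

**Part (i).** By (12), $N_j(-\lambda)=N_j(\lambda)^{-1}$ and
$$E_{jk}=\tilde E_{jk}^{-1}=(2\lambda_{jk})^{i\nu_{jk}}\exp\Big(i\psi_{jk}+\pi\sum_{l<k}\nu_{jl}\Big).$$
Also $u_{j,k-1}=\exp(2\pi\sum_{l<k}\nu_{jl})$ and $4\lambda_{jk}^2\kappa_{jk}=8n\lambda_{jk}^p$. Hence
$$E_{jk}E_{kj}\kappa_{jk}^{i\nu_{jk}}x_{jk}=\gamma_{jk}e^{i\phi_{jk}},\qquad (E_{jk}E_{kj})^{-1}\kappa_{jk}^{-i\nu_{jk}}y_{jk}=\gamma_{jk}e^{-i\phi_{jk}} .$$
Theorem C now gives (i).

**Part (ii).** The construction of Section 4 is holomorphic in $C$, and its estimates are uniform in a complex neighbourhood of the segment $[0,C]$. By Cauchy's inequality they may be differentiated in $C$.

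Since $N$ and $\Theta$ are diagonal, (6) becomes
$$d\log F=-i\big\langle\operatorname{Tr}(\Theta'\,d\log N)\big\rangle-i\big\langle\operatorname{Tr}(\Theta'R^{-1}dR)\big\rangle .$$

*First term.* By (12), $\log N_j=2i\sum_k\nu_{jk}\sum_{l\text{ odd}}\lambda_{jk}^l/(l\lambda^l)$. Using $\nu_{jk}=\nu_{kj}$ and $s_j+s_k=-\lambda_{jk}^{2n}$, the first term equals
$$4\sum_{j,k}\Big(\frac{\lambda_{jk}^p}{2p}+s_j\lambda_{jk}\Big)d\nu_{jk}=-\frac{4n}p\sum_{j,k}\lambda_{jk}^p\,d\nu_{jk}.$$

*Second term.* The contributions of orders one and three vanish by parity. What remains is
$$-i\big\langle\operatorname{Tr}\,\Theta'\big(dR^{(2)}_{\rm out}-R^{(1)}_{\rm out}\,dR^{(1)}_{\rm out}\big)\big\rangle+O(t^p\varepsilon^4),\qquad t^p\varepsilon^4=O(t^{-p(1-4\beta)}).$$
The function inside the brackets is rational, so we sum its residues.

Near a centre $\lambda_*$, (14) shows that, modulo holomorphic terms,
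$$dR^{(2)}_{\rm out}-R^{(1)}_{\rm out}\,dR^{(1)}_{\rm out}\equiv[dR^{(1)}_{\rm in},J_1]+dJ_2-J_1\,dJ_1 .$$
Merged levels have equal slopes, so $\Theta'(\lambda_*)$ commutes with the residue of $J_1$. Hence the commutator contributes nothing.

On the group $\{j,k'\}$ write $\zeta J_1=\begin{pmatrix}0&b\\c&0\end{pmatrix}$, and drop the indices on $\nu,\phi,\omega$. By Lemma 4, $bc=\nu$ and $\zeta^2J_2=\frac\nu2I+\frac{i\nu^2}2\sigma_3$. Therefore
$$dJ_2-J_1\,dJ_1=\zeta^{-2}\Big(i\nu\,d\nu+\tfrac12(c\,db-b\,dc)\Big)\sigma_3 .$$
On this group $\operatorname{Tr}(\Theta'\sigma_3)=\zeta\zeta'$. So the residue is the value of the large parenthesis at $\lambda_*$.

At $\lambda_*$, (15) gives $b=-i\gamma_{jk}g_-e^{-i(\omega-\phi)}$ and $c=i\gamma_{kj}g_+e^{i(\omega-\phi)}$. Thus
$$c\,db-b\,dc=g_+g_-(\gamma_{kj}\,d\gamma_{jk}-\gamma_{jk}\,d\gamma_{kj})+\nu\Big(2i\,d\phi+d\log\frac{g_-}{g_+}\Big).$$
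The first summand is antisymmetric in $(j,k)$ and cancels in the total. The negative centres contribute the same amount as the positive ones, by symmetry. Up to the stated error, the second term is therefore
$$\sum_{j,k}\Big[2\nu_{jk}\,d\phi_{jk}+2\nu_{jk}\,d\nu_{jk}+i\nu_{jk}\,d\log\frac{\Gamma(1+i\nu_{jk})}{\Gamma(1-i\nu_{jk})}\Big].$$

The map $(\nu_{jk})\mapsto(\phi_{jk})$ is a symmetric linear map on symmetric arrays. Hence $\sum2\nu_{jk}\,d\phi_{jk}=d\sum\nu_{jk}\phi_{jk}$. The other two terms add up to $d\log\big(G(1+i\nu_{jk})G(1-i\nu_{jk})\big)$, because
$$\frac{d}{dz}\log G(1+z)=\frac{\log2\pi-1}2-z+z\,\frac{\Gamma'(1+z)}{\Gamma(1+z)}.$$
Integrating from $C=0$, where $F=1$ and all $\nu_{jk}=0$, proves (ii). ∎

## 6. Proof of Theorem B

We use the following fact twice. Suppose $K$ is bounded and holomorphic off finitely many vertical lines, and $K_+-K_-$ decays exponentially along them. Then
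$$K(\xi)=K_\infty+\frac1{2\pi i}\int\frac{K_+(w)-K_-(w)}{w-\xi}\,dw\tag{$*$}$$
for a constant $K_\infty$. Indeed, the difference between $K$ and the integral is entire. It is $O(1+\operatorname{dist}^{-1/2})$, where dist is the distance to the lines. Averaging over unit discs shows that it is bounded, hence constant.

### 6.1 The half-line problem

Let $w=e^{i\xi\Delta}ue^{-i\xi\Delta}$ for $\xi<0$, and $w=I$ for $\xi>0$. This matrix is positive definite and bounded, with bounded inverse. By the spectral factorization theorem [WM], $w=f^*f$ with $f^{\pm1}\in H^\infty(\mathbb C_+)$.

Put $\Phi=f$ in $\mathbb C_+$ and $\Phi(\xi)=(f(\bar\xi)^*)^{-1}$ in $\mathbb C_-$. Then $\Phi$ has the jump in (4), and it is unitary for $\xi>0$.

With $U$ from (3), let
$$\mathcal U(\xi)=\begin{cases}e^{i\xi\Delta}U^{-1}e^{-i\xi\Delta},&\operatorname{Im}\xi>0,\\ e^{i\xi\Delta}U^*e^{-i\xi\Delta},&\operatorname{Im}\xi<0.\end{cases}$$
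Then $\mathcal U=I+O(e^{-c|\operatorname{Im}\xi|})$. Define $K=\Phi\,\mathcal U\,\xi^{i\mu}$ for $\operatorname{Re}\xi<0$, and $K=\Phi\,\xi^{i\mu}$ for $\operatorname{Re}\xi>0$.

By (3), $K$ has no jump on $\mathbb R$, so $(*)$ applies. The constant $K_\infty$ is unitary. Multiplying $\Phi$ on the left by $K_\infty^{-1}$, we arrange that $K_\infty=I$. This solves (4), and Liouville's theorem gives uniqueness.

The function $\Phi e^{i\xi\Delta}\xi^{i\nu}$ is single-valued near $0$ and bounded there, together with its inverse. So it is holomorphic and invertible at $0$. Its value there is $Q=Q(\Delta,u)$, which is therefore unitary.

The function $\mathcal A=(\Phi e^{i\xi\Delta})'(\Phi e^{i\xi\Delta})^{-1}$ is thus holomorphic except for a simple pole at $0$, with residue $-iQ\nu Q^*$. It is bounded at infinity by Cauchy's inequality, and it tends to $i\Delta$ as $\xi\to+\infty$. Hence
$$(\Phi e^{i\xi\Delta})'=i\Big(\Delta-\frac{Q\nu Q^*}\xi\Big)\Phi e^{i\xi\Delta}.\tag{16}$$
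For $\xi>0$ we also have $\mathcal A=K'K^{-1}+iK(\Delta-\mu/\xi)K^{-1}$. Comparing the coefficients of $\xi^{-2}$ in $\operatorname{Tr}\mathcal A^2$ gives
$$-2i\operatorname{Tr}(\Delta\langle K\rangle)=\operatorname{Tr}\mu^2-\operatorname{Tr}\nu^2.\tag{17}$$

### 6.2 Asymptotics of $W$

Apply case (H) with $q=1$ and $a_1=\frac12$. Then $\lambda_{11}=t$, $u_{11}=u$, $\nu_{11}=\tilde\nu_{11}=\nu$ and $x_{11}=y_{11}=C$. Write $\mathcal N(\lambda;t,\Delta)$ for $N_1$.

Define
$$M=\mathcal N\,\mathcal U(\lambda)\Big(\frac{\lambda-t}{\lambda+t}\Big)^{i\mu}\qquad\text{for }|\operatorname{Re}\lambda|<t,$$
and by the same formula without $\mathcal U$ elsewhere. By Lemma 3, $M$ is bounded uniformly in $t$. It jumps only on $\operatorname{Re}\lambda=\pm t$, by $O(e^{-c|\operatorname{Im}\lambda|})$ uniformly in $t$. By $(*)$, both $M(\lambda)$ and $K(\lambda-t)$ are $I+O(1/t)$ on the imaginary axis.

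Put $\Lambda_\lambda=(\lambda+t)^{i\mu}e^{it\Delta}$ and
$$T=\mathcal N\,e^{it\Delta}\,\Phi(\lambda-t)^{-1}\Lambda_\lambda^{-1}.$$
The jumps cancel, so $T$ is bounded and holomorphic for $\operatorname{Re}\lambda>-t$. There
$$M=T\,\Lambda_\lambda K(\lambda-t)\Lambda_\lambda^{-1}.\tag{18}$$
Thus $T=I+O(1/t)$ on the imaginary axis. By the Phragmén–Lindelöf principle, the same bound holds for $\operatorname{Re}\lambda\ge0$. Letting $\lambda\to t$ gives
$$E_{11}=(I+O(1/t))\,\Lambda Q_+ .$$

The function $\mathcal N(-\lambda)$ solves the same problem with $(\Delta,u,\mu,\nu,U)$ replaced by $(-\Delta,u^{-1},-\mu,-\nu,(U^*)^{-1})$. Therefore
$$\tilde E_{11}=(I+O(1/t))\,\Lambda^{-1}Q_- .$$
Substituting both into Theorem C proves the formula for $W$.

### 6.3 Asymptotics of $F$

Let $\varphi(t)=-2i\operatorname{Tr}\big(\Delta\langle\mathcal N(\cdot\,;t,\Delta)\rangle\big)$. We have $\langle\mathcal N\rangle=2it\mu+\langle M\rangle$. By $(*)$, $\langle M\rangle$ is a sum of integrals over the two lines $\operatorname{Re}\lambda=\pm t$.

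Since $\Lambda_\lambda$ commutes with $\Delta$, (18) shows that the right line contributes $\operatorname{Tr}(\Delta\langle K\rangle)+O(1/t)$ to $\operatorname{Tr}(\Delta\langle M\rangle)$. By reflection, the left line contributes the same expression for the data $(-\Delta,u^{-1})$. Hence, by (17),
$$\varphi(t)=4t\operatorname{Tr}(\Delta\mu)+2(\operatorname{Tr}\mu^2-\operatorname{Tr}\nu^2)+O(1/t).\tag{19}$$
Also $\varphi(t)=O(t)$ as $t\to0$, because $\mathcal N$ is uniformly bounded and jumps only on $[-t,t]$.

Now replace $\Delta$ by $\alpha\Delta$, with $0<\alpha\le1$. By uniqueness, $\mathcal N(\lambda;t,\alpha\Delta)=\mathcal N(\alpha\lambda;\alpha t,\Delta)$. By parity, the diagonal blocks of $\langle R\rangle$ are $O(\rho\varepsilon^2)=O(t^{1-2n})$, uniformly in $\alpha$. Lemma 1 then gives $\partial_\alpha\log F=\varphi(\alpha t)/\alpha+O(t^{1-2n})$. Thus, uniformly for bounded $\Delta$,
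$$\log F=\log F\big|_{\Delta=0}+\int_0^t\varphi(z)\,\frac{dz}z+O(t^{1-2n}).\tag{20}$$

When $\Delta=0$, diagonalizing $C$ factors $F$ into scalar determinants. Theorem A(ii) with $r=1$ gives
$$\log F\big|_{\Delta=0}=-\frac{4n}pt^p\operatorname{Tr}\nu+\operatorname{Tr}\nu^2\,\log(8nt^p)+\log\det\big(G(I+i\nu)G(I-i\nu)\big)+O(1/t).$$
Inserting this and (19) into (20) completes the proof. ∎
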